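\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SymGrp}{S}
\DeclareMathOperator{\AltGrp}{A}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Exp}{Exp}

\title[Almost all groups have exponential graph growth]{Almost all transitive permutation groups of almost every degree have exponential graph growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transitive permutation group $L$ has exponential graph growth if it is the local action in a family of arc-transitive graphs whose vertex-stabilisers grow exponentially with the number of vertices. Mitrovi\'c and Verret conjectured that almost all transitive groups of degree at most $n$ have this property. We prove that there are at most $2^{O(\log^4n)}$ exceptions, among at least $2^{cn^2/\log n}$ groups. The exponent $4$ cannot be lowered below $3$. This bound gives more than the conjecture: along a set of integers $n$ of density one, almost all transitive groups of degree exactly $n$ have exponential graph growth. The main step is to enumerate the transitive groups in which every normal subgroup acts faithfully on each of its orbits, a class that contains all semiprimitive groups.
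\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite, graphs are simple, and $\log$ denotes the logarithm to base $2$. Permutation groups are counted up to permutation isomorphism, and all implied constants are absolute. We write $V\Gamma$ for the vertex set of a graph $\Gamma$ and $\Gamma(v)$ for the neighbourhood of a vertex $v$.

By a theorem of Tutte \cite{Tutte47,Tutte59}, an arc-transitive group of automorphisms of a connected cubic graph has vertex-stabilisers of order at most $48$. In higher valency, the existence of such a bound depends on how a stabiliser permutes the neighbours of the vertex it fixes. If $\Gamma$ is connected, $G\leq\Aut(\Gamma)$ is vertex-transitive, and the group induced by $G_v$ on $\Gamma(v)$ is permutation isomorphic to $L$, we call $(\Gamma,G)$ a \emph{locally-$L$} pair. The group $L$ is \emph{graph-restrictive} if $|G_v|$ is bounded over all such pairs; see \cite{PSV12}. For other groups $L$, Poto\v{c}nik, Spiga and Verret \cite{PSV14} asked how quickly $|G_v|$ can grow with $|V\Gamma|$. They showed that the growth is at most exponential, so the following definition describes the worst case.

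\begin{defn}[\cite{MV,PSV14}]
A transitive permutation group $L$ has \emph{exponential graph growth} if, for some $c>1$, there are locally-$L$ pairs $(\Gamma,G)$ with $|V\Gamma|$ arbitrarily large and $|G_v|\geq c^{|V\Gamma|}$.
\end{defn}

Imprimitive wreath products have exponential graph growth \cite{PSV14}, as do three further groups of degree $6$ \cite{HPV}. Mitrovi\'c and Verret \cite[Theorem 1.2]{MV} extended the first of these results to every transitive group with a nonidentity element supported in a proper block. They found that this covers over $99\%$ of the transitive groups of degree at most $47$, and conjectured that exponential growth is typical \cite[Conjecture 1.5]{MV}. In their notation, $\Perm(n)$ counts the transitive groups of degree at most $n$, $\Exp(n)$ counts those with exponential graph growth, and the conjecture is that $\Exp(n)/\Perm(n)\to1$.

Our main result is that the number of exceptions is only quasipolynomial in $n$.

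\begin{thm}\label{MainThm}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $n$,
\[2^{c_1\log^3n}\leq \Perm(n)-\Exp(n)\leq 2^{c_2\log^4n}.\]
\end{thm}

A few degrees, such as the powers of $2$, carry an enormous number of transitive groups. The ratio $\Exp(n)/\Perm(n)$ therefore gives no information about a typical degree. Theorem~\ref{MainThm} is strong enough to deal with typical degrees too. Let $\Perm^*(n)$ and $\Exp^*(n)$ be the corresponding numbers of groups of degree exactly $n$.

\begin{thm}\label{AlmostAll}
The following hold.
\begin{enumerate}
\item There is a constant $c>0$ such that, for all sufficiently large $n$,
\[\frac{\Exp(n)}{\Perm(n)}\geq 1-2^{-cn^2/\log n}.\]
In particular, \cite[Conjecture 1.5]{MV} is true.
\item There is a set $\mathcal S$ of positive integers of natural density $1$ such that
\[\lim_{n\to\infty,\ n\in\mathcal S}\frac{\Exp^*(n)}{\Perm^*(n)}=1.\]
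Moreover, $\mathcal S$ contains every $n\geq2$ with at least $5\log\log n$ prime factors, counted with multiplicity.
\end{enumerate}
\end{thm}

Infinitely many degrees have to be excluded in part (2), since transitive groups of prime degree are graph-restrictive (see \cite{PSV12}).

The proofs are organised around the following class of groups.

\begin{defn}
A transitive permutation group is \emph{block-faithful} if each of its normal subgroups acts faithfully on each of its orbits.
\end{defn}

Equivalently, the kernel of the action on any block system is faithful on each block. In these terms, \cite[Conjecture 1.3]{MV} predicts that the groups with exponential graph growth are exactly those that are not block-faithful. We need one of the two implications, which we prove as Proposition~\ref{Growth}; we do not address the other. This reduces the upper bound in Theorem~\ref{MainThm} to a statement about permutation groups.

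\begin{thm}\label{Count}
The number of block-faithful permutation groups of degree at most $n$ is $2^{O(\log^4n)}$.
\end{thm}

A transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular. Such groups are block-faithful, so Theorem~\ref{Count} also bounds the numbers of semiprimitive and of quasiprimitive groups. The closest earlier results are the bound $2^{O(\log^2n)}$ of Pyber and Shalev \cite{PS} for the number of primitive groups, and the bounds of Morgan, Praeger and Rosa \cite{MPR} for the orders of semiprimitive groups. Our proof uses the classification of finite simple groups.

We have not closed the gap between the exponents in Theorem~\ref{MainThm}. The lower bound comes from regular groups, and we expect it to give the right order of magnitude.

\begin{conj}
The number of block-faithful permutation groups of degree at most $n$ is $2^{O(\log^3n)}$.
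\end{conj}

Section~\ref{Covers} contains the construction of graphs. Theorem~\ref{Count} is proved in Section~\ref{Counting}, and Theorems~\ref{MainThm} and~\ref{AlmostAll} in Section~\ref{Final}.

\section{Covers of complete bipartite graphs that break into small pieces}\label{Covers}

As in \cite{MV}, our graphs are lexicographic products of covers of complete bipartite graphs with edgeless graphs. We choose the covers so that deleting one fibre leaves only components of bounded size. They come from the voltage construction \cite{GT}, applied to finite quotients of the affine symmetric group. The relevant feature of that group is that it is infinite, whereas every proper subset of its Coxeter generators generates a finite group.

\begin{lem}\label{Gamma}
Let $m\geq2$ and let $K$ be the complete bipartite graph with sides $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_m\}$. There is a number $b$, depending only on $m$, for which there are arbitrarily large connected graphs $\Gamma$ with covering projections $\pi\colon\Gamma\to K$ satisfying the following.
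\begin{enumerate}
\item If $a\in\Aut(K)$ and $v,v'\in V\Gamma$ satisfy $\pi(v)^a=\pi(v')$, then there is $g\in\Aut(\Gamma)$ with $v^g=v'$ and $\pi(u^g)=\pi(u)^a$ for all $u\in V\Gamma$.
\item For every $z\in VK$, each component of $\Gamma-\pi^{-1}(z)$ has at most $b$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $r\geq2$. For $1\leq i\leq m$, let $s_i$ be the involution of $\ZZ/mr\ZZ$ that swaps $j$ and $j+1$ for every $j\equiv i\pmod m$ and fixes all other points. Put
\[W=\langle s_1,\ldots,s_m\rangle,\qquad W_i=\langle s_j:j\neq i\rangle.\]
The group $W$ commutes with translation by $m$. The subgroup $W_i$ also preserves $\{i+1,\ldots,i+m\}$, so $|W_i|\leq m!$. On the other hand, $s_1s_2\cdots s_m$ maps $1$ to $m+1$, and hence has order at least $r$.

For an edge $e$ of $K$, let $\zeta(e)=s_i$ if $e=\{x_i,y_i\}$, and let $\zeta(e)=1$ otherwise. Write $A=\Aut(K)$, let $U$ be the group of all functions from $A$ to $W$, and define $\xi(e)\in U$ by $\xi(e)(a)=\zeta(e^a)$. Since $\xi(e)^2=1$, we obtain a graph $\Delta$ on $VK\times U$ by joining $(z,f)$ to $(z',f\xi(e))$ for each edge $e=\{z,z'\}$. Let $\Gamma$ be a component of $\Delta$ and let $\pi$ be the projection to the first coordinate. This is a covering projection.

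The product of the values of $\zeta$ along the closed walk $x_1,y_1,x_2,y_2,\ldots,x_m,y_m,x_1$ is $s_1s_2\cdots s_m$. Lifting this walk repeatedly shows that $|V\Gamma|\geq r$.

For $a\in A$, define an automorphism $\theta_a$ of $U$ by $\theta_a(f)(a')=f(aa')$. Then $\theta_a(\xi(e))=\xi(e^a)$, so $(z,f)\mapsto(z^a,f_0\theta_a(f))$ is an automorphism of $\Delta$ for every $f_0\in U$. In the situation of (1), we can choose $f_0$ so that this automorphism maps $v$ to $v'$. It then preserves $\Gamma$, and (1) follows.

Finally, consider a walk in $K$ that avoids $z$, and let $f$ be the product of the values of $\xi$ along it. If $a\in A$ and $z^a\in\{x_i,y_i\}$, then $f(a)\in W_i$. There are thus at most $(m!)^{|A|}$ possibilities for $f$, and (2) holds with $b=2m(m!)^{|A|}$.
\end{proof}

\begin{prop}\label{Growth}
A transitive permutation group that is not block-faithful has exponential graph growth.
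\end{prop}

\begin{proof}
Let $L$ be transitive on $\Omega$, let $N$ be a normal subgroup of $L$, and suppose that $1\neq t\in N$ fixes an orbit of $N$ pointwise. Identify $\Omega$ with $\{1,\ldots,k\}\times\{1,\ldots,m\}$ so that the orbits of $N$ are the sets $B_j=\{1,\ldots,k\}\times\{j\}$ and $t$ fixes $B_1$ pointwise. Note that $m\geq2$.

Let $\Gamma$, $\pi$ and $b$ be as in Lemma~\ref{Gamma}, and let $\Lambda=\Gamma[\overline{K_k}]$. Thus $V\Lambda$ is the union of the sets $\Sigma_v=\{1,\ldots,k\}\times\{v\}$ for $v\in V\Gamma$, and $(i,v)$ is adjacent to $(i',v')$ exactly when $v$ is adjacent to $v'$. The graph $\Lambda$ is connected and bipartite. If $\pi(v)\in\{x_j,y_j\}$, give the vertex $(i,v)$ the label $\ell(i,v)=(i,j)\in\Omega$.

The labelling is a bijection from each neighbourhood of $\Lambda$ to $\Omega$. For $h\in\Aut(\Lambda)$ and $w\in V\Lambda$, we may therefore define a permutation $\sigma(h,w)$ of $\Omega$ by
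\[\ell(u)^{\sigma(h,w)}=\ell(u^h)\qquad\text{for all }u\in\Lambda(w).\]
Imitating the universal groups of Burger and Mozes \cite{BM}, we set
\[H=\{h\in\Aut(\Lambda):\sigma(h,w)\in L\text{ for all }w\in V\Lambda\}.\]
This is a group, since $\sigma(hh',w)=\sigma(h,w)\sigma(h',w^h)$.

We first show that $(\Lambda,H)$ is locally-$L$. Let $w\in\Sigma_v$, $w'\in\Sigma_{v'}$ and $\beta\in L$. It suffices to find $h\in H$ with $w^h=w'$ and $\sigma(h,w)=\beta$. Choose $\alpha\in L$ with $\ell(w)^\alpha=\ell(w')$, and define $a\in\Aut(K)$ as follows. It maps the side containing $\pi(v)$ to the side containing $\pi(v')$, permuting the subscripts as $\alpha$ permutes the sets $B_j$. It maps the other side to the remaining side, permuting the subscripts as $\beta$ does. Then $\pi(v)^a=\pi(v')$; let $g$ be given by Lemma~\ref{Gamma}(1). For $x\in V\Gamma$ and $u\in\Sigma_x$, let $u^h$ be the vertex of $\Sigma_{x^g}$ with label $\ell(u)^\alpha$ if $u$ is on the same side as $w$, and with label $\ell(u)^\beta$ otherwise. This vertex exists by the choice of $a$. Then $h$ is an automorphism of $\Lambda$, every $\sigma(h,u)$ is $\alpha$ or $\beta$, and $h$ has the required properties.

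Now let $C$ be a component of $\Gamma-\pi^{-1}(x_1)$. Let $h_C$ be the automorphism of $\Lambda$ that preserves every $\Sigma_v$, applies $t$ to the labels in $\Sigma_v$ when $v\in C$ and $\pi(v)\in X$, and fixes all other vertices. Let $w\in\Sigma_v$. If $\pi(v)\in X$, then $\sigma(h_C,w)=1$. If $\pi(v)\in Y$, then the neighbours of $v$ over $x_2,\ldots,x_m$ lie in the same component as $v$. Since $t$ fixes $B_1$ pointwise, it follows that $\sigma(h_C,w)=t$ when $v\in C$, and $\sigma(h_C,w)=1$ when $v\notin C$. Hence $h_C\in H$. Moreover $h_C\neq1$, because $C$ contains a vertex over $Y$.

There are at least $|V\Gamma|/(2b)$ components $C$. The elements $h_C$ have pairwise disjoint supports, and they all fix any vertex $w$ lying over $Y$. Therefore
\[|H_w|\geq 2^{|V\Gamma|/(2b)}=2^{|V\Lambda|/(2bk)}.\]
As $|V\Lambda|$ can be arbitrarily large, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{Count}}\label{Counting}

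Let $n\geq2$, let $L$ be a block-faithful group on a set $\Omega$ with $|\Omega|\leq n$, and fix $\omega\in\Omega$. We will show that $L$ is a split extension of a product of alternating groups by a group of order $2^{O(\log^2n)}$, and then count the possibilities for $L$ and $L_\omega$. The argument has five phases. We refer to \cite[Chapter 9]{Isaacs} for the basic properties of components and of the generalised Fitting subgroup $F^*$.

\[\textbf{Phase I: The group $Q$}\]

An abelian normal subgroup of $L$ is faithful, and hence regular, on each of its orbits. Thus
\begin{equation}\label{Abelian}
\text{if $A\trianglelefteq L$ is abelian, then $A_\omega=1$ and $|A|\leq n$.}
\end{equation}

Let $F$ be the Fitting subgroup of $L$ and let $E$ be the product of the components of $L$. By Thompson's critical subgroup theorem \cite[Theorem 5.3.11]{Gorenstein}, every $p$-group has a characteristic subgroup of class at most $2$ that contains its own centraliser. Applying this to the Sylow subgroups of $F$, we obtain a subgroup $Q\leq F$ that is normal in $L$, has class at most $2$, and satisfies $C_F(Q)=Z(Q)$. Put $Z=Z(Q)$.

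\begin{claim}\label{Qsmall}
We have $|Q|\leq n^3$ and $C_L(QE)=Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Qsmall}]
By \eqref{Abelian}, $[Q_\omega,Q_\omega]\leq Z_\omega=1$, so $Q_\omega$ is an abelian subgroup of index at most $n$ in $Q$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Isaacs}, $Q$ has a characteristic abelian subgroup of index at most $n^2$. This subgroup has order at most $n$ by \eqref{Abelian}, so $|Q|\leq n^3$.

Let $C=C_L(QE)$, a normal subgroup of $L$ containing $Z$. A component of $C$ would both lie in $E$ and centralise $E$, so $C$ has no components. Hence $F^*(C)\leq F\cap C=Z$, and so $F^*(C)$ is central in $C$. Since $C_C(F^*(C))\leq F^*(C)$, we get $C=Z$.
\end{proof}

\[\textbf{Phase II: The components of $L$}\]

Let $E_1,\ldots,E_t$ be the components of $L$, and write $\overline E=E/Z(E)=T_1\times\cdots\times T_t$, where the simple group $T_i$ is the image of $E_i$. Let $m_i$ be the least index of a proper subgroup of $T_i$.

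\begin{claim}\label{Degrees}
We have $m_1\cdots m_t\leq n^2$. In particular, $t\leq\log n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Degrees}]
Let $D$ be the image of $E_\omega$ in $\overline E$, so that $|\overline E:D|\leq n$. If $T_i\leq D$, then $E_i\leq E_\omega Z(E)$, and taking derived subgroups gives $E_i\leq E_\omega$. This is impossible, since $E_i$ is normal in $E$ and $E$ is faithful on the orbit of $\omega$. Thus $D$ contains none of the $T_i$.

Let $D_i$ be the projection of $D\cap(T_1\times\cdots\times T_i)$ to $T_i$, and let $J=\{i:D_i=T_i\}$. Since $|D|=\prod_i|D_i|$, we have
\[\prod_{i\notin J}m_i\leq\prod_{i=1}^t|T_i:D_i|=|\overline E:D|\leq n.\]
Put $T_J=\prod_{i\in J}T_i$. The projection of $D$ to $T_J$ is surjective, since we can adjust the coordinates in $J$ one at a time, in decreasing order. Hence $D\cap T_J$ is normal in $T_J$. It contains none of the $T_i$, so it is trivial. Therefore
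\[\prod_{i\in J}m_i\leq|T_J|\leq|\overline E:D|\leq n.\]
This proves the first assertion. The second follows because $m_i\geq5$ for every $i$.
\end{proof}

Let $r=\lfloor\log n\rfloor+3$. We call $i$ \emph{large} if $T_i\cong\AltGrp_{m_i}$ and $m_i\geq4r$, and \emph{small} otherwise.

\begin{claim}\label{Large}
If $i$ is large, then $E_i$ can be identified with $\AltGrp_{m_i}$ in such a way that $L_\omega$ contains the standard subgroup $\AltGrp_{m_i-r}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Large}]
Write $m=m_i$, and note that $m\geq12$. By \cite[Theorem 5.2A]{DM}, a subgroup of $\AltGrp_m$ of index less than $\binom mr$ contains the pointwise stabiliser of a set of fewer than $r$ points, unless $m$ is even and the index is $\frac12\binom m{m/2}$. Both $\binom mr$ and $\frac12\binom m{m/2}$ are at least $2^r$, which exceeds $n$. The image of $(E_i)_\omega$ in $T_i$ has index at most $n$, so it contains a conjugate of $\AltGrp_{m-r}$.

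It remains to show that $Z(E_i)=1$. If not, then $E_i$ is the double cover of $\AltGrp_m$, in which every preimage of a product of two disjoint transpositions squares to the central involution \cite[Section 2.7]{Wilson}. It follows that $Z(E_i)\leq L_\omega$. This contradicts \eqref{Abelian} applied to $Z(E)$.
\end{proof}

\[\textbf{Phase III: The group $R$}\]

Let $M$ be the product of the $E_i$ with $i$ large. By Claim~\ref{Large}, we may write
\[M=\prod_{i\text{ large}}\AltGrp_{m_i},\qquad M_0\coloneqq\prod_{i\text{ large}}\AltGrp_{m_i-r}\leq L_\omega.\]
We have $\Aut(M)=M\rtimes S$, where $S$ is generated by the permutations of isomorphic factors together with conjugation by the transposition $(1\ 2)$ on each factor. In particular, $|S|\leq2^t\,t!$. The subgroup $M$ is normal in $L$. If $R$ is the preimage of $S$ under the conjugation map $L\to\Aut(M)$, then
\begin{equation}\label{Split}
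L=M\rtimes R.
\end{equation}
Let $T$ be the product of the $T_i$ with $i$ small. Conjugation gives a homomorphism
\[\rho\colon R\longrightarrow\mathcal A\coloneqq\Aut(Q)\times\Aut(T)\times S.\]

\begin{claim}\label{Rsmall}
The kernel of $\rho$ is $Z$. Moreover, $|\mathcal A|$ and $|L:M_0|$ are both $2^{O(\log^2n)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Rsmall}]
Clearly $Z\leq\ker\rho$. An element of $\ker\rho$ centralises $Q$ and $E/Z(E)$. As $E$ is perfect, it centralises $E$, so it lies in $Z$ by Claim~\ref{Qsmall}.

We use two consequences of the classification. First, every simple group is $2$-generated \cite{AG}, so $|\Aut(T_i)|\leq|T_i|^2$. Second, if $T_i$ is not alternating, then $\log|T_i|=O(\log^2m_i)$ by \cite[Theorem 6.1]{Cameron}. If $i$ is small and $T_i$ is alternating, then $\log|T_i|\leq4r\log m_i$. Hence $\log|T_i|=O(\log n\cdot\log m_i)$ for every small $i$, and Claim~\ref{Degrees} yields
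\[\log|\Aut(T)|\leq\log t!+2\sum_{i\text{ small}}\log|T_i|=O(\log^2n).\]
Also, $\log|S|=O(\log^2n)$, and $\log|\Aut(Q)|\leq\log^2|Q|\leq9\log^2n$ by Claim~\ref{Qsmall}. This bounds $|\mathcal A|$. Finally,
\[|L:M_0|=|R|\,|M:M_0|\leq|Z|\,|\mathcal A|\prod_{i\text{ large}}m_i^{\,r}\leq n^{2r+1}|\mathcal A|.\qedhere\]
\end{proof}

\[\textbf{Phase IV: Extensions that split over a subgroup}\]

By Claim~\ref{Rsmall}, the group $R$ is an extension of $Z$ by $\rho(R)$. Since $Z_\omega=1$, this extension splits over $\rho(R_\omega)$, which has index at most $n$ in $\rho(R)$. We now bound the number of extensions of this kind.

\begin{claim}\label{Cohomology}
Let $G$ be a group, let $H$ be a subgroup of index at most $n$, and let $V$ be a finite $G$-module. The kernel of the restriction map $\mathrm H^2(G,V)\to\mathrm H^2(H,V)$ has order at most $|V|^{(1+\log|G|)\log n}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Cohomology}]
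By considering primary components, we may assume that $V$ is a $p$-group. Choose a chain $P_0<P_1<\cdots<P_s$ with all indices equal to $p$, where $P_0$ is a Sylow $p$-subgroup of $H$ and $P_s$ is a Sylow $p$-subgroup of $G$. Then $p^s$ divides $|G:H|$, so $s\leq\log n$. Restriction from $G$ to $P_s$ is injective on $\mathrm H^2(G,V)$. It is therefore enough to show that the kernel of each map
\[\mathrm H^2(P_{j+1},V)\longrightarrow\mathrm H^2(P_j,V)\]
has order at most $|V|^{1+\log|G|}$.

Let $C=P_{j+1}/P_j$. By the Lyndon--Hochschild--Serre spectral sequence \cite[Section VII.6]{Brown}, this kernel has order at most
\[|\mathrm H^2(C,V^{P_j})|\cdot|\mathrm H^1(C,\mathrm H^1(P_j,V))|.\]
Each cohomology group of a cyclic group is a subquotient of the coefficient module, so this product is at most $|V|\,|\mathrm H^1(P_j,V)|$. A $1$-cocycle is determined by its values on a generating set, so $|\mathrm H^1(P_j,V)|\leq|V|^{\log|G|}$.
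\end{proof}

\[\textbf{Phase V: Conclusion}\]

A subgroup of index $k$ in a group lies in at most $k^{\log k}$ subgroups, since each of these is generated by the given subgroup and at most $\log k$ of its cosets. In particular, a group of order $k$ has at most $k^{\log k}$ subgroups. We now reconstruct $L$ by making five choices.

\begin{enumerate}
\item \emph{The isomorphism type of $Q$.} A nilpotent group of order at most $n^3$ has a power-commutator presentation with $O(\log^2n)$ relations, each of which can be specified by $O(\log n)$ bits. There are thus $2^{O(\log^3n)}$ possibilities.

\item \emph{The isomorphism types of $T_1,\ldots,T_t$.} If $i$ is large, then $T_i$ is determined by $m_i\leq n^2$. If $i$ is small, then $|T_i|=2^{O(\log^2n)}$, and there are at most two simple groups of any given order \cite{KLST}. As $t\leq\log n$, there are $2^{O(\log^3n)}$ possibilities. The groups $Z$, $M$, $M_0$, $S$, $T$ and $\mathcal A$ are now fixed.

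\item \emph{The subgroups $\rho(R_\omega)\leq\rho(R)$ of $\mathcal A$.} By Claim~\ref{Rsmall}, there are $2^{O(\log^4n)}$ possibilities. This choice also fixes the actions of $\rho(R)$ on $Z$ and on $M$.

\item \emph{The class of the extension $R$ in $\mathrm H^2(\rho(R),Z)$.} This class restricts to zero on $\rho(R_\omega)$. Since $|Z|\leq n$, Claims~\ref{Rsmall} and~\ref{Cohomology} leave $2^{O(\log^4n)}$ possibilities. The class determines $R$ together with its projection to $\rho(R)$, and hence its action on $M$. By \eqref{Split}, the abstract group $L$ and its subgroup $M_0$ are now determined.

\item \emph{The subgroup $L_\omega$ of $L$.} It contains $M_0$, so by Claim~\ref{Rsmall} there are $2^{O(\log^4n)}$ possibilities.
\end{enumerate}

The pair $(L,L_\omega)$ determines $L$ up to permutation isomorphism. Multiplying the five bounds proves Theorem~\ref{Count}.\qed

\section{Proofs of Theorems \ref{MainThm} and \ref{AlmostAll}}\label{Final}

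\begin{proof}[Proof of Theorem \ref{MainThm}]
The upper bound follows from Proposition~\ref{Growth} and Theorem~\ref{Count}. For the lower bound, let $L$ be regular and let $(\Gamma,G)$ be locally-$L$. An element of $G$ fixing an arc fixes all neighbours of both its ends, and so is trivial by connectedness. Thus $|G_v|=|L|$, and $L$ does not have exponential graph growth. Higman \cite{Higman} showed that there are at least $2^{(2/27-o(1))k^3}$ groups of order $2^k$. Taking $k=\lfloor\log n\rfloor$ completes the proof.
\end{proof}

For Theorem~\ref{AlmostAll}, we need many transitive groups of a prescribed degree. We obtain them from submodules of the base group of a wreath product. This device, and the lower bound it gives for prime power degrees, are well known; see \cite{Pyber}.

\begin{lem}\label{Ideals}
Let $q$ be a prime dividing $n$, let $A$ be an abelian group of order $n/q$, and let $I$ be the number of ideals of the group algebra $\FF_q[A]$. Then
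\[\Perm^*(n)\geq\frac{I-1}{n^{1+\log n}}.\]
\end{lem}

\begin{proof}
Regard $\FF_q[A]$ as the base group of $\mathrm C_q\wr A$, acting on $\FF_q\times A$. For a nonzero ideal $W$, the group $L_W=W\rtimes A$ is transitive of degree $n$. The sets $\FF_q\times\{a\}$ form a block system for $L_W$ with kernel $W$.

Fix $W$, and suppose that there is a permutation isomorphism from $L_{W'}$ to $L_W$. It carries the block system just described to a block system $\mathcal B$ for $L_W$ with blocks of size $q$, and it induces an isomorphism $\varphi\colon A\to L_W^{\mathcal B}$. A block of prime size is determined by any two of its points, so there are at most $n$ possibilities for $\mathcal B$. For each of these, there are at most $n^{\log n}$ possibilities for $\varphi$.

As an $A$-module, $W'$ is isomorphic to the kernel of $L_W$ on $\mathcal B$, with $A$ acting through $\varphi$. Thus $\mathcal B$ and $\varphi$ determine the annihilator of $W'$ in $\FF_q[A]$. Since $\FF_q[A]$ is a commutative Frobenius algebra, every ideal is the annihilator of its annihilator, so they determine $W'$. Each permutation isomorphism class therefore arises from at most $n^{1+\log n}$ ideals.
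\end{proof}

\begin{proof}[Proof of Theorem \ref{AlmostAll}]
(1) Let $2^{k+1}$ be the largest power of $2$ not exceeding $n$. We apply Lemma~\ref{Ideals} in degree $2^{k+1}$, with $q=2$ and $A=\mathrm C_2^k$. Here
\[\FF_2[A]\cong\FF_2[X_1,\ldots,X_k]/(X_1^2,\ldots,X_k^2).\]
The homogeneous component of degree $\lfloor k/2\rfloor$ has dimension $w=\binom k{\lfloor k/2\rfloor}$, which has order of magnitude $n/\sqrt{\log n}$. It has at least $2^{\lfloor w^2/4\rfloor}$ subspaces, and these generate distinct ideals. Hence $\Perm(n)\geq2^{c'n^2/\log n}$ for some $c'>0$ and all large $n$. Now (1) follows from Theorem~\ref{MainThm}.

(2) By Theorem~\ref{MainThm}, we have $\Perm^*(n)-\Exp^*(n)\leq2^{O(\log^4n)}$. By Lemma~\ref{Ideals}, it suffices to define $\mathcal S$, and to choose $q$ and $A$ for each $n\in\mathcal S$, so that
\begin{equation}\label{Goal}
\frac{\log I}{\log^4n}\longrightarrow\infty.
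\end{equation}
We take $\mathcal S$ to be the union of two sets.

Let $\lambda(n)$ be the exponent of the group of units of $\ZZ/n\ZZ$. Erd\H{o}s, Pomerance and Schmutz \cite[Theorem 2]{EPS} proved that there is a set of density $1$ on which
\[\lambda(n)=\frac{n}{(\ln n)^{\ln\ln\ln n+O(1)}}.\]
Let $\mathcal S_1$ consist of the members $n$ of this set for which some prime $q\leq\ln n$ satisfies $q\mid n$ and $q^2\nmid n$. For fixed $y$, the integers that are divisible exactly once by no prime $q\leq y$ have density $\prod_{q\leq y}(1-q^{-1}+q^{-2})$. This tends to $0$ as $y\to\infty$, so $\mathcal S_1$ has density $1$.

For $n\in\mathcal S_1$, take such a prime $q$ and let $A$ be cyclic of order $n/q$. Then $\FF_q[A]$ is a direct sum of fields. The degree of each over $\FF_q$ is the multiplicative order of $q$ modulo a divisor of $n/q$, and so is at most $\lambda(n)$. The number of these fields is $\log I$. Consequently
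\[\log I\geq\frac{n}{q\lambda(n)}\geq(\ln n)^{\ln\ln\ln n-O(1)},\]
and \eqref{Goal} holds on $\mathcal S_1$.

Let $\nu=\nu(n)$ be the number of prime factors of $n$, counted with multiplicity, and let $\mathcal S_2=\{n\geq2:\nu(n)\geq5\log\log n\}$. For $n\in\mathcal S_2$, take any prime $q$ dividing $n$, and let $A$ be a direct product of groups of prime order with $|A|=n/q$. Write $A=\mathrm C_q^k\times A_0$, where $A_0$ is a product of $\nu-1-k$ groups of prime order different from $q$. The group algebra of each factor of $A_0$ has a nontrivial idempotent, so $\FF_q[A_0]$ is a direct sum of at least $2^{\nu-1-k}$ fields. Accordingly, $\FF_q[A]$ is a direct sum of at least this many algebras of the form
\[\mathbb K[X_1,\ldots,X_k]/(X_1^q,\ldots,X_k^q),\]
with $\mathbb K$ a field. In such an algebra, distinct sets of squarefree monomials of degree $\lfloor k/2\rfloor$ generate distinct ideals. Hence, for large $n\in\mathcal S_2$,
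\[\log I\geq2^{\nu-1-k}\binom k{\lfloor k/2\rfloor}\geq\frac{2^{\nu-1}}{\nu}\geq\frac{\log^5n}{10\log\log n}.\]
Thus \eqref{Goal} also holds on $\mathcal S_2$, and $\mathcal S=\mathcal S_1\cup\mathcal S_2$ has the required properties.
\end{proof}

\end{document}
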